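# Fractional Load Balancing under Any Monotone Norm with Õ(n + d/ε) Oracle Calls

Claude

*Autonomous unpublished manuscript*

## Abstract

In fractional load balancing, each of $n$ customers chooses a load vector from a convex subset of $\mathbb R^d_{\ge0}$, given by a linear minimization oracle, and we minimize a norm of the total load. Blankenburg, Ellerbrock, Kesselheim and Vygen compute a $(1+\varepsilon)$-approximation for ordered norms with $\tilde O((n+d)/\varepsilon^2)$ oracle calls. We show that $O((n+d/\varepsilon)\log(2d/\varepsilon))$ calls suffice in expectation, for every monotone norm. This improves the known bounds even for $\ell_\infty$.

A second algorithm makes $O((n+d/\varepsilon^2)\log(2d/\varepsilon))$ calls and, for ordered norms, spends $\tilde O(d)$ time per call. Both algorithms accept approximate oracles. For adaptive approximate oracles, $n\ge d$ and $\varepsilon\ge d^{-1/7}$, we prove a nearly matching lower bound of $\Omega(n+d/\varepsilon)$. For exact oracles, we show that neither exponent in the term $d/\varepsilon$ can be lowered.

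## 1. Introduction

Let $X_1,\dots,X_n\subseteq\mathbb R^d_{\ge0}$ be nonempty closed convex sets. Let $\|\cdot\|$ be a *monotone* norm: $0\le x\le x'$ implies $\|x\|\le\|x'\|$. The problem is to approximate
$$\mathrm{OPT}=\min\Big\{\Big\|\sum_c x_c\Big\| : x_c\in X_c\Big\}.$$
*Ordered norms* are the special case $\|x\|=\sum_i\beta_i x_i^{\downarrow}$, where $\beta_1\ge\dots\ge\beta_d\ge0$ and $x^\downarrow$ is $x$ sorted decreasingly.

An *oracle call* names a customer $c$ and prices $y\ge0$. It returns $s\in X_c$ with
$$\langle y,s\rangle\le\tau\inf_{x\in X_c}\langle y,x\rangle .$$
The oracle is *exact* if $\tau=1$. As in [4], the answer is by default a fixed function $s_c(y)$. We call the oracle *adaptive* if its answer may also depend on earlier calls. Running times count arithmetic operations.

### Previous results

| Norms | Oracle calls | Source |
|---|---|---|
| $\ell_\infty$ | $O((n+d)\varepsilon^{-2}\log d)$ | Blankenburg [3], following [7, 15] |
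| ordered | $O((n+d)(\varepsilon^{-2}+\log\log d)\log(n+d))$, with high probability | Blankenburg, Ellerbrock, Kesselheim, Vygen [4] |
| monotone | $O(nd\log(d/\varepsilon))$ | cutting-plane methods [2, 17] applied to the dual |

The algorithm of [4] spends $O(d\log d)$ additional time per call. Dong et al. [6] improve the cutting-plane bound when each summand involves few coordinates, but not in general. For packing LPs accessed by matrix–vector products, $\tilde O(1/\varepsilon)$ products suffice [5]; that is a different access model.

The factor $\varepsilon^{-2}$ has been regarded as optimal because of two lower bounds. However, the bound of Klein and Young [12] applies only when it is below $\sqrt d$, and the bound $\Omega((n+d)\varepsilon^{-2}\log d)$ of [3] concerns a restricted class of algorithms.

### New results

For $\varepsilon,\delta\in(0,1]$ and $j\in\{1,2\}$, put
$$B_j(\delta)=(n+d)\log\frac{2d}{\delta}+\Big(n+\frac d{\varepsilon^j}\Big)\log\frac{2}{\varepsilon\delta}.$$

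**Theorem 1.** For every monotone norm, there is a randomized algorithm that always returns a feasible solution of value at most $(1+\varepsilon)\tau\,\mathrm{OPT}$. Its expected number of oracle calls is
$$O(B_1(1))=O\Big((n+d)\log 2d+\Big(n+\frac d\varepsilon\Big)\log\frac2\varepsilon\Big).$$
With probability at least $1-\delta$ it makes $O(B_1(\delta))$ calls. If the norm and its dual can be evaluated in polynomial time, as for ordered norms, the additional time per call is polynomial in $n$, $d$, $1/\varepsilon$ and the number of calls so far.

Compared with [4], this removes the factor $\varepsilon^{-2}$ from the $n$ term and reduces it to $\varepsilon^{-1}$ in the $d$ term, up to logarithms. The norm need not be ordered or even symmetric. The cost is a larger overhead per call, which the next theorem avoids.

**Theorem 2.** A second algorithm has the same approximation guarantee and oracle bounds with $B_2$ in place of $B_1$. For ordered norms, its additional time per call is $O(d\log(2nd/\varepsilon))$.

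For $1/\varepsilon\le\mathrm{poly}(n+d)$, this gives $O((n+d/\varepsilon^2)\log(n+d))$ calls with high probability.

Both theorems hold for adaptive oracles in Monte Carlo form: after $O(B_j(\delta))$ calls, the output is feasible, and it meets the guarantee with probability at least $1-\delta$.

Our lower bounds, like those of [12], concern *Dantzig–Wolfe-type* algorithms, whose output $x_c$ is a convex combination of the answers for customer $c$. Any algorithm that is always feasible has this form, because $X_c$ could be the convex hull of those answers.

**Theorem 3.** Fix $\tau>1$, and let $\min(n,d)^{-1/7}\le\varepsilon\le1$. Suppose a randomized Dantzig–Wolfe-type algorithm finds a $(1+\varepsilon)\tau$-approximation for $\ell_\infty$ with probability at least $1/2$ against every adaptive $\tau$-approximate oracle. Then it needs $\Omega(n+\min(n,d)/\varepsilon)$ calls in the worst case.

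In this model, Theorem 1 is therefore optimal within a factor $O(\log d)$ when $n\ge d$ and $\varepsilon\ge d^{-1/7}$.

**Theorem 4.** Suppose a randomized Dantzig–Wolfe-type algorithm with exact oracles finds a $(1+\varepsilon)$-approximation for $\ell_\infty$ with probability at least $1/2$, using $(n+d^a\varepsilon^{-b})\,\mathrm{polylog}(nd/\varepsilon)$ calls for constants $a,b\ge0$. Then $a\ge1$ and $b\ge1$.

We do not determine the complexity in every parameter range. In particular, gaps remain for exact oracles and for $n\ll d$.

### The idea

Suppose customer $c$ currently costs $q_c$, and its oracle would save $\gamma_c$. Since loads are nonnegative, $\gamma_c\le q_c$. We use potentials for which one call realizes about a $1/(1+\kappa q_c)$ fraction of this saving. We then sample $c$ with probability proportional to $1+\kappa q_c$, which is known without calling any oracle. The two factors cancel. One call therefore gains, in expectation, about a $1/(n+\kappa)$ fraction of the *total* duality gap. A volume potential gives $\kappa=O(d/\varepsilon)$, and a logarithmic barrier gives $\kappa=O(d/\varepsilon^2)$.

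The need for non-uniform sampling was identified in [4], which samples by remaining work. Our volume potential builds on the center-of-gravity method [2, 10] and its exponentially weighted versions [6, 11]. Our second algorithm combines the logarithmic potential of Grigoriadis and Khachiyan [8] with block-coordinate Frank–Wolfe steps [13].

## 2. Preliminaries

Rescale the resources so that $\|e_i\|=1$ for all $i$. For ordered norms this means $\beta_1=1$. Then $\|x\|_\infty\le\|x\|\le\|x\|_1$ for $x\ge0$. Define
$$Y=\{y\ge0:\langle y,x\rangle\le\|x\|\text{ for all }x\ge0\}.$$
This set is compact, convex and downward closed in the orthant, and
$$\{y\ge0:\|y\|_1\le1\}\subseteq Y\subseteq[0,1]^d .$$
For $x\ge0$ we have $\|x\|=\max_{y\in Y}\langle y,x\rangle$. Indeed, by monotonicity, the positive part of a subgradient at $x$ lies in $Y$ and attains the maximum.

Let $W=\tau\,\mathrm{OPT}$, and fix an optimal solution $(x_c^*)$. Any answers $s_1,\dots,s_n$ at common prices $y\in\theta Y$ satisfy
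$$\sum_c\langle y,s_c\rangle\le\tau\sum_c\langle y,x_c^*\rangle\le\theta W. \tag{1}$$

## 3. The outer algorithm

Both algorithms use the same outer loop around different *engines*.

An engine starts from a feasible solution of value $1$ and a parameter $0<\eta\le1/100$. It maintains a feasible solution, whose value we call $V$. On request, it supplies prices $y$ and weights $w_1,\dots,w_n\ge1$, possibly at random. It then receives a customer $c$ and a point $s\in X_c$ and updates its state.

The engine has *parameter $\kappa$* if there is a potential $\Psi$, depending on its state, with the following properties.

* **(A)** $\Psi$ never increases, and $V-\eta(2+\ln(1/\eta))\le\Psi\le V$.
* **(B)** $y\in(1+\eta)Y$ and $\sum_c w_c\le n+\kappa$.
* **(C)** With probability at least $1/2$ over the choice of $(y,w)$, given the past, there are numbers $a_c\le\eta w_c$ with $\sum_c a_c\ge V-7\eta$ such that every possible update $(c,s)$ lowers $\Psi$ by at least
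$$\frac{(a_c-\langle y,s\rangle)_+}{3w_c}.$$

Property (A) implies $\Psi\le1$ and $V\le2$ throughout.

**Phase$(\varepsilon)$.** The input is a feasible solution and a lower bound $0<L\le W$. For the duration of the phase, scale all loads, and $L$ with them, so that the input has value $1$. Start the engine with $\eta=\varepsilon/100$. Write $L'=\max\{L,1/4\}$ for the current $L$. While $V>(1+\varepsilon)L'$, do the following.

1. Obtain $(y,w)$ from the engine.
2. Draw $c$ with probability proportional to $w_c$. Call its oracle at $y$ and pass the answer to the engine.
3. With probability $1/n$, perform a *sweep*: call all $n$ oracles at $y$ and set
$$L\leftarrow\max\Big\{L,\ \frac1{1+\eta}\sum_c\langle y,s_c(y)\rangle\Big\}.$$

By (1) and (B), the inequality $L\le W$ is preserved.

**Lemma 5.** Each iteration can be assigned a credit $\zeta\in[0,1]$ such that:

1. the credits in a phase always total $O(\log(2/\varepsilon))$;
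2. given the past, each iteration has expected credit at least $\rho:=1/(48(n+\kappa))$.

*Proof.* Let $G=\Psi-L'$, which never increases, and let $h(g)=\max\{g,25\eta\}$. If an iteration changes $G$ to $G^+$, give it the credit
$$\zeta=\min\{1,(G-G^+)/h(G)\}.$$

Put $b=\eta(2+\ln(1/\eta))$. At the start of every iteration, $-b<G\le1$. Since $h$ is nondecreasing, $\zeta\le\int_{G^+}^{G}dg/h(g)$. Counting the last iteration separately, the total credit is at most
$$1+\int_{-b}^1\frac{dg}{h(g)}=2+\frac b{25\eta}+\ln\frac1{25\eta}=O(\log(2/\varepsilon)).$$

For the second claim, let $\Delta=V-L'$. The loop condition gives $\Delta>\varepsilon/4=25\eta$, and (A) gives $\Delta\ge G$. Hence $\Delta\ge h(G)$. Condition on a pair $(y,w)$ for which the event in (C) holds, and let $\Lambda=\sum_c\langle y,s_c(y)\rangle$.

*Case 1: $\Lambda/(1+\eta)\ge V-\Delta/2$.* A sweep raises $L'$ by at least $\Delta/2$. So $\mathbb E\zeta\ge1/(2n)$.

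*Case 2: $\Lambda/(1+\eta)<V-\Delta/2$.* Since $V\le2$, we have $\Lambda\le V-\Delta/2+2\eta$. Therefore
$$\sum_c a_c-\Lambda\ge\Delta/2-9\eta\ge\Delta/8 .$$
The decrease guaranteed by (C) is at most $\eta\le h(G)$, so the truncation in $\zeta$ does not affect it. Thus
$$\mathbb E\zeta\ \ge\ \frac1{h(G)}\sum_c\frac{w_c}{n+\kappa}\cdot\frac{(a_c-\langle y,s_c(y)\rangle)_+}{3w_c}\ \ge\ \frac1{24(n+\kappa)}.$$

The event in (C) has probability at least $1/2$, which proves the claim. ∎

**The full algorithm.**

1. Call every oracle at $y=\mathbf 1/d\in Y$. Let $x$ be the sum of the answers and $L=\langle y,x\rangle$. If $x=0$, return it.
2. While the current value exceeds $2L$, run Phase$(1)$.
3. Run Phase$(\varepsilon)$ and return the result.

**Proposition 6.** Given an engine with $\kappa=O(d/\eta^j)$, this algorithm returns a solution of value at most $(1+\varepsilon)W$. It makes $O(B_j(1))$ calls in expectation, and $O(B_j(\delta))$ calls with probability at least $1-\delta$.

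*Proof.* After Step 1, $L\le W$ and $\|x\|\le\|x\|_1=dL$. Each phase in Step 2 either halves the value or brings it to at most $2L$. So there are $O(\log 2d)$ such phases. In Step 3 the scaled bound satisfies $L\ge1/2$, so $L'=L$. The output therefore has value at most $(1+\varepsilon)L\le(1+\varepsilon)W$.

Consider a sequence of $T$ iterations whose credits have conditional mean at least $\rho$ and always total at most $K$. Since $e^{-\zeta}\le1-\zeta/2$ on $[0,1]$, the process
$$\exp\Big(\sum_{i\le\min(t,T)}(\rho/2-\zeta_i)\Big)$$
is a supermartingale. Hence $\mathbb E e^{\rho T/2}\le e^K$. By Jensen's and Markov's inequalities,
$$\mathbb ET\le 2K/\rho,\qquad \Pr\big[T>2(K+\ln(1/\delta))/\rho\big]\le\delta .$$

Apply this once to all of Step 2, with $K=O(\log2d)$ and $1/\rho=O(n+d)$. Apply it again to Step 3, with $K=O(\log(2/\varepsilon))$ and $1/\rho=O(n+d/\varepsilon^j)$.

Sweeps add one call per iteration in expectation. By a Chernoff bound, in the first $t$ iterations they add $O(t+n\log(1/\delta))$ calls with probability at least $1-\delta$. Replace $\delta$ by $\delta/3$ and take a union bound. ∎

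**Adaptive oracles.** Suppose first that we know $W$. Set $L=W$ and omit the sweeps. In Lemma 5, replace $\langle y,s_c(y)\rangle$ by $\tau\langle y,x_c^*\rangle$, which bounds the cost of every possible answer. Then $\Lambda\le(1+\eta)L$ by (1), so Case 2 always applies and the lemma remains true.

In this run, $W$ is used only to decide when Steps 2 and 3 end. Without knowing $W$, run each of these two steps for its high-probability iteration bound and keep the best solution seen. In Step 2, start a new phase whenever the value has halved. This proves the Monte Carlo form of the theorems, given the engines below.

From now on, $\mu=\eta/d$.

## 4. The volume engine: proof of Theorem 1

The engine keeps a finite set $S_c\subseteq X_c$ for each customer. Initially $S_c$ consists of that customer's part of the input solution. For $v\ge0$, define the nonnegative concave functions
$$m_c(v)=\min_{s\in S_c}\langle v,s\rangle,\qquad M(v)=\sum_c m_c(v).$$
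By the minimax theorem,
$$V^*:=\max_{v\in Y}M(v)=\min\Big\{\|x\|:x\in\sum_c\operatorname{conv}S_c\Big\}\le1 .$$
The engine's current solution is any solution of this restricted problem with value $V\le V^*+\eta$.

Let $\nu$ be the probability measure on $Y$ with density proportional to $e^{M/\mu}$. It is log-concave. Let $z$ be its centroid, and define
$$\Psi=\mu\ln\Big(\frac1{\operatorname{vol}Y}\int_Y e^{M(v)/\mu}\,dv\Big).$$

* **Prices.** Compute a point $\bar y\in Y$ such that $\|\bar y-z\|_\infty\le\mu/2$ with probability at least $1/2$. Set $y=\bar y+(\mu/2)\mathbf 1$.
* **Weights.** Set $w_c=1+m_c(y)/\mu$.
* **Update.** If $\langle y,s\rangle<m_c(y)$, add $s$ to $S_c$.

We use the following known extension of Grünbaum's inequality [10], and include its short proof.

**Lemma 7.** If $D$ is concave and continuous on $Y$, then $\nu(D\ge\mathbb E_\nu D)\ge1/e$.

*Proof.* Let $F(t)=\nu(D\ge t)$. Marginals of log-concave functions are log-concave [16], and the set $\{(v,t):D(v)\ge t\}$ is convex. So $F$ is log-concave. Also $\nu(F(D)\le u)\le u$ for $u\in[0,1]$, as holds for any random variable. By Jensen's inequality,
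$$\ln F(\mathbb E D)\ge\mathbb E\ln F(D)\ge\int_0^1\ln u\,du=-1 .\qquad∎$$

**Lemma 8.** This engine has parameter $\kappa=2d/\eta$.

*Proof.* Let $v^*$ maximize $M$ on $Y$.

**(A)** Updates only lower $M$, so $\Psi$ never increases. Clearly $\Psi\le V^*\le V$. The set $(1-\eta)v^*+\eta Y\subseteq Y$ has volume $\eta^d\operatorname{vol}Y$, and $M\ge(1-\eta)V^*$ on it. Hence
$$\Psi\ge(1-\eta)V^*-\eta\ln(1/\eta)\ge V-2\eta-\eta\ln(1/\eta).$$

**(B)** Since $\mathbf 1/d\in Y$, we have $y\in(1+\eta)Y$. By homogeneity, $M(y)\le1+\eta$. So $\sum_cw_c\le n+2d/\eta$.

**(C)** With probability at least $1/2$ we have $y\ge z$. Assume this, and set $a_c=\mathbb E_\nu m_c$. By concavity and monotonicity of $m_c$,
$$a_c\le m_c(z)\le m_c(y)\le\eta w_c .$$

For $0<t<1$, restrict the integral to $(1-t)Y+tv^*$ and use concavity:
$$\int_Ye^{M/\mu}\ge(1-t)^d\int_Ye^{((1-t)M+tV^*)/\mu}.$$
Dividing by the left side and applying Jensen's inequality gives
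$$0\ge d\ln(1-t)+t(V^*-\mathbb E_\nu M)/\mu .$$
Letting $t\to0$ yields $\sum_ca_c=\mathbb E_\nu M\ge V^*-\mu d\ge V-2\eta$. (For linear $M$, this estimate is in [11].)

Now consider an update $(c,s)$ with $\gamma:=a_c-\langle y,s\rangle>0$. The point $s$ is added, and $M$ becomes $M-D_+$, where $D(v)=m_c(v)-\langle v,s\rangle$. The function $D$ is concave, and
$$\mathbb E_\nu D=a_c-\langle z,s\rangle\ge\gamma .$$
By Lemma 7, the new potential $\Psi^+$ satisfies
$$e^{(\Psi^+-\Psi)/\mu}=\mathbb E_\nu e^{-D_+/\mu}\le1-\tfrac1e\big(1-e^{-\gamma/\mu}\big).$$
Using $1-e^{-u}\ge u/(1+u)$ and $\gamma\le m_c(y)$, we obtain
$$\Psi-\Psi^+\ge\frac\mu e\big(1-e^{-\gamma/\mu}\big)\ge\frac{\gamma}{e(1+\gamma/\mu)}\ge\frac\gamma{3w_c}.\qquad∎$$

**Implementation.** We use polynomial-time log-concave sampling [14] in the following form. Suppose a convex body is given by a membership oracle, has diameter at most $R$, and contains a known ball of radius $r$. Suppose $f$ is an evaluable concave function on it with values in $[0,K]$. Then the density proportional to $e^f$ can be sampled within total variation distance $\xi$ in time polynomial in $d$, $R/r$, $K$ and $1/\xi$.

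Here $Y$ lies between the standard simplex and the unit cube, and $0\le M/\mu\le d/\eta$ on $Y$. By Hoeffding's inequality, the average of $O(\mu^{-2}\log2d)$ sufficiently accurate samples serves as $\bar y$.

Every added point has $\|s\|_1\le4/\mu$, because $y\ge(\mu/2)\mathbf 1$ and $\langle y,s\rangle\le2$. So the restricted problem is an explicit, polynomially bounded convex program over a product of simplices. The ellipsoid method [9] solves it to additive error $\eta$ in polynomial time.

None of these computations calls a customer's oracle. Theorem 1 now follows from Proposition 6. ∎

## 5. The barrier engine: proof of Theorem 2

This engine stores only a feasible solution $x=\sum_cx_c$, with $V=\|x\|$. Let $v^0$ maximize $\prod_iv_i$ on $Y$; it is needed only in the analysis. Define
$$\Psi(x)=\max_{v\in Y,\ v>0}\Big(\langle v,x\rangle+\mu\sum_i\ln\frac{v_i}{v_i^0}\Big),$$
and let $z$ be the maximizer.

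* **Prices.** Compute any $y$ with $z\le y\le(1+\eta)z$.
* **Weights.** With $q_c=\langle y,x_c\rangle$, set $w_c=1+q_c/(\eta\mu)$.
* **Update.** Let $a_c=(1-3\eta)q_c$. If $\langle y,s\rangle<a_c$, replace $x_c$ by $x_c+(s-x_c)/w_c$.

**Lemma 9.** This engine has parameter $\kappa=3d/\eta^2$.

*Proof.* The optimality condition for $z$ is
$$\langle v-z,x\rangle\le\mu\sum_i(1-v_i/z_i)\qquad\text{for all }v\in Y. \tag{2}$$
In particular, $\langle z,x\rangle\ge V-\mu d=V-\eta$.

Let $p\in\mathbb R^d$ and $t_i=z_ip_i/\mu$, and suppose $|t_i|\le1/2$ for all $i$. Substituting $r_i=v_i/z_i$ and using (2),
$$\begin{aligned}\Psi(x+p)-\Psi(x)&\le\mu\sum_i\max_{r_i>0}(1-r_i+t_ir_i+\ln r_i)\\&=-\mu\sum_i\ln(1-t_i)\ \le\ \mu\sum_i(t_i+t_i^2).\end{aligned} \tag{3}$$

In an update that changes $x$, we have $p=(s-x_c)/w_c$. Both $\langle z,s\rangle$ and $\langle z,x_c\rangle$ are at most $q_c$. Since $s$ and $x_c$ are nonnegative,
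$$|t_i|\le\frac{q_c}{\mu w_c}\le\eta,\qquad \mu\sum_it_i^2\le\frac{2q_c^2}{\mu w_c^2}\le\frac{2\eta q_c}{w_c}.$$
Also $(1-\eta)y\le z\le y$, so
$$\mu\sum_it_i\le\frac{\langle y,s\rangle-(1-\eta)q_c}{w_c}.$$
By (3), the potential falls by at least $(a_c-\langle y,s\rangle)/w_c$. This is the decrease required in (C), and it shows that $\Psi$ never increases.

The choice of $v^0$ gives $\Psi\le V$, so $\Psi\le1$ throughout. Take $v^*\in Y$ with $\langle v^*,x\rangle=V$. Evaluating at $v=(1-\eta)v^*+\eta v^0$ gives
$$\Psi\ge(1-\eta)V-\eta\ln(1/\eta).$$
This implies first $V\le2$ and then (A).

For (B), we have $y\in(1+\eta)Y$ and $\sum_cw_c=n+\langle y,x\rangle/(\eta\mu)\le n+3d/\eta^2$.

For the rest of (C), we have $a_c\le\eta w_c$ and $\sum_ca_c\ge(1-3\eta)(V-\eta)\ge V-7\eta$. ∎

Proposition 6 now gives the oracle bounds of Theorem 2. It remains to bound the time per call.

**Lemma 10.** For an ordered norm, the prices can be computed in time $O(d\log(d/\eta))$.

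*Proof.* We use simultaneous bisection for isotonic optimization, as in [1]. Sort so that $x_1\ge\dots\ge x_d$; in this proof, subscripts denote resources. For $t>x_i$, put
$$\phi_i(t)=\beta_it-\mu\ln(t-x_i).$$
Let $u$ minimize $\sum_i\phi_i(u_i)$ subject to $u_1\ge\dots\ge u_d$. The minimum exists because $\beta_1=1$. Define
$$z_i=\frac\mu{u_i-x_i},\qquad P_k=\sum_{i\le k}\phi_i'(u_i)=\sum_{i\le k}(\beta_i-z_i).$$
The KKT conditions say that $P_k\ge0$, that $P_0=P_d=0$, and that $P_k=0$ whenever $u_k>u_{k+1}$.

*This $z$ is the required maximizer.* It is sorted: if $u_k=u_{k+1}$, then $z_k\ge z_{k+1}$ directly, and otherwise $P_k=0$ gives $z_k\ge\beta_k\ge\beta_{k+1}\ge z_{k+1}$. Since all $P_k\ge0$, rearrangement and summation by parts show that $z\in Y$. Summation by parts also gives $\langle z,u\rangle=\langle\beta,u\rangle=\|u\|$. Hence $\langle v-z,u\rangle\le0$ for all $v\in Y$, which is (2).

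It follows that $u_i-x_i\ge\mu$ and $0<u_i\le\|u\|=\langle z,x\rangle+\eta\le3$.

*Bisection.* We locate all $u_i$ in dyadic subintervals of $(0,3]$. The indices belonging to one subinterval form a block $\{p+1,\dots,q\}$. Let $t$ be its midpoint. To split the block, we need $k^*=|\{i:u_i>t\}|$.

Put $k_0=\max\{p,|\{i:x_i\ge t\}|\}$. Then $k_0\le k^*\le q$ and $P_{k^*}=0$. Each $\phi_i'$ is strictly increasing, so
$$\sum_{k<i\le k^*}\phi_i'(t)<-P_k\le0\quad(k_0\le k<k^*),\qquad \sum_{k^*<i\le k}\phi_i'(t)\ge P_k\ge0\quad(k>k^*).$$
Thus $k^*$ is the smallest minimizer of $\sum_{k_0<i\le k}\phi_i'(t)$ over $k_0\le k\le q$. One scan of the block finds it, so halving all intervals takes $O(d)$ time.

After $O(\log(d/\eta))$ rounds, we know numbers $\hat u_i\in[u_i-\eta\mu/2,\,u_i]$. Then $y_i=\mu/(\hat u_i-x_i)$ lies in $[z_i,(1+\eta)z_i]$. ∎

We can draw a customer without computing all the weights. Their sum is $n+\langle y,x\rangle/(\eta\mu)$. With probability $n/\sum_cw_c$, draw $c$ uniformly. Otherwise, draw a resource $i$ with probability proportional to $y_ix_i$, and then draw $c$ with probability proportional to $(x_c)_i$. One binary tree of partial sums per resource supports this, and an update takes $O(d\log2n)$ time. This completes the proof of Theorem 2. ∎

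## 6. Approximate oracles: proof of Theorem 3

Notation in this section and the next is local. Both proofs use a random instance, so we may fix the algorithm's coins.

The optimum will be a hidden assignment of two private resources to each customer. The oracle conceals it behind spread-out answers that are cheap at the queried prices but cannot be combined into a good solution.

### Parameters

Put $\lambda=2/(\tau-1)$ and $k=\lfloor1/(5(\lambda+1)\varepsilon)\rfloor$. Every customer must be called at least once. We may therefore assume that $k\ge8$ and that $\min(n,d)$ is sufficiently large.

Let $N$ be the largest multiple of $8k$ that is at most $\min(n,d/2)$. We use $N$ customers and $2N$ resources. The other customers have $X_c=\{0\}$, and the other resources are unused. Set
$$m=N/k,\quad T=N/8,\quad Q=\lfloor kN/200\rfloor,\quad r=\lceil100k^2\ln N\rceil,\quad h=kr .$$
Since $k=O(N^{1/7})$, for large $N$ we have
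$$2rh\le m/80. \tag{4}$$
We show that an algorithm making at most $Q$ calls succeeds with probability $o(1)$.

### The instance

Split the resources into sets $A$ and $B$ of size $N$. Choose independent uniform bijections $\pi$ and $\sigma$ from the customers to $A$ and to $B$. Put
$$t_c=e_{\pi(c)}+e_{\sigma(c)},\qquad g=(\lambda/N)\mathbf 1,$$
$$X_c=\operatorname{conv}\big(\{(g+t_c)/\tau\}\cup\{g+e_i+e_j:i\in A,\ j\in B\}\big).$$
Choosing $(g+t_c)/\tau$ for every customer shows that $\tau\,\mathrm{OPT}\le\lambda+1$.

### The oracle

The oracle maintains a set of *exposed* customers and sets $A'\subseteq A$, $B'\subseteq B$ of *withheld* resources. All other resources are *free*. Initially no customer is exposed, $B'$ is empty, and $A'$ is a uniform $m$-subset of $A$.

On a call $(c,y)$, let $R$ consist of the $r$ cheapest free resources of $A$ and the $r$ cheapest free resources of $B$, with ties broken by index. If $c$ is not yet exposed, apply these rules.

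* **Hit.** If $\pi(c)\in A'$, expose $c$. Withhold $\sigma(c)$ and a uniformly random free resource of $A$.
* **Accident.** Otherwise, if $\pi(c)\in R$ or $\sigma(c)\in R$, expose $c$. Withhold $\pi(c)$ and $\sigma(c)$.

The oracle answers $g+p$. If $c$ is still unexposed, then $p=\mathbf 1_R/r$. If $c$ is exposed, then $p$ is the cheaper of $\mathbf 1_R/r$ and $t_c$.

After $t$ exposures, $|A'|=m+t$ and $|B'|=t$. We stop the experiment at the $T$-th exposure and count this as a success for the algorithm; from then on the oracle may answer exactly. So each side always has at least $3N/4$ free resources.

The answers are legal. If $c$ remains unexposed, both of its resources are free and outside $R$. Thus $\langle y,p\rangle\le\langle y,t_c\rangle$ in every case. Moreover, by averaging over the free resources,
$$\langle y,p\rangle\le2\|y\|_1/N=(\tau-1)\langle y,g\rangle .$$
Therefore
$$\langle y,g+p\rangle\le\min\{\langle y,g+t_c\rangle,\ \tau\langle y,g\rangle\}\le\tau\min_{x\in X_c}\langle y,x\rangle .$$

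Below, the *history* includes the calls, the answers, the withheld sets, and the exposed customers with their two resources.

### Step 1: there are fewer than $T$ exposures

Fix a set $H$ of $T$ call indices. Consider a modified oracle that exposes a called, unexposed customer exactly when the index is in $H$. On exposure, it withholds resources as for a hit if $\pi(c)\in A'$, and as for an accident otherwise.

In the modified run, given the history, $\pi$ and $\sigma$ are uniform bijections from the unexposed customers to the resources not owned by exposed customers. So each call in $H$ meets a true exposure condition with conditional probability at most
$$(m+2r)/(N-T)\le3/k .$$

If the true run has its exposures exactly at $H$, then the two runs coincide and all these conditions hold. Hence the probability of $T$ exposures is at most
$$\binom QT(3/k)^T\le\Big(\frac{3eQ}{kT}\Big)^T\le3^{-T}.$$

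### Step 2: there are fewer than $h$ accidents

For a set $H$ of call indices, define a second modified oracle $\mathcal O_H$. It handles hits honestly. For an unexposed customer that is not a hit, it declares an accident exactly when the index is in $H$.

Under $\mathcal O_H$, the law of $(\pi,\sigma)$ given the history is invariant under permuting the free resources of $A$ and, separately, those of $B$. This follows by induction: the hit test is invariant, and any free resource whose owner is revealed is withheld at once. Consequently:

> $(*)$ At each exposure, the two newly withheld resources are independent and uniform among the free resources of their sides.

So each prescribed accident meets the true accident condition with conditional probability at most $4r/N$. As in Step 1, the probability of at least $h$ accidents in the true run is at most
$$\binom Qh(4r/N)^h\le\Big(\frac{4eQ}{kN}\Big)^h\le3^{-h}.$$

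### Step 3: all answers load a common small set

When the run ends, withhold further uniformly random free resources until $|A'|=m+T$ and $|B'|=T$. Let
$$P=(A\setminus A')\cup B',\qquad\text{so that } |P|=N-m .$$
Write $R_q$ for the set $R$ at call $q$. Go through the calls in order, starting with $Z=\emptyset$. If
$$|R_q\cap(P\cup Z)|<\Big(1-\frac1{2k}\Big)r,$$
then *mark* $q$ and add $R_q$ to $Z$. We claim that, with probability $1-o(1)$, fewer than $h$ calls are marked.

Fix sets $H$ and $J$ of call indices with $|H|<h$ and $|J|=h$, and run $\mathcal O_H$. For $q\in J$, let $Z_q$ be the union of the sets $R_{q'}$ over earlier $q'\in J$. Just before call $q\in J$ is answered, inspect the elements of $R_q$ one at a time. For each, reveal to the analysis, but not to the algorithm, whether it will lie in $P$. Record the indicator that it lies in $P\cup Z_q$.

Suppose there have been $t$ exposures so far. By $(*)$, given the history, the resources still to be withheld form independent uniform $(T-t)$-subsets of the free resources on the two sides. At most $2rh$ memberships have been revealed. So the conditional mean of the next indicator is at least
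$$\frac{N-m-T-2rh}{N-m-t}\quad\text{in }A,\qquad\qquad\frac{T-t-2rh}{N-t}\quad\text{in }B.$$
(For an element of $Z_q$ the indicator is $1$.) By (4), these two bounds sum to at least
$$1-\frac{(T-t)m}{(N-m-t)(N-t)}-\frac{8rh}N\ \ge\ 1-\frac4{21k}-\frac1{20k}\ \ge\ 1-\frac1{4k}.$$

If $J$ is the set of the first $h$ marked calls, then the sum of these $2rh$ indicators falls short of the sum of their conditional means by at least $rh/(4k)$. By the Azuma–Hoeffding inequality, this has probability at most
$$\exp\big(-rh/(16k^2)\big)\le N^{-6h}.$$
There are at most $Q^{2h}\le N^{4h}$ pairs $(H,J)$. A true run with fewer than $h$ accidents coincides with the run of some $\mathcal O_H$. A union bound, together with Step 2, proves the claim.

### Conclusion

With probability $1-o(1)$, the conclusions of all three steps hold. Then $|Z|\le2rh\le m/4$, so $|P\cup Z|\le N-3m/4$.

In every answer $g+p$, the vector $p$ puts mass at least $1-1/(2k)$ on $P\cup Z$. For $p=\mathbf 1_R/r$, this follows from the marking rule. For $p=t_c$, it holds because $\sigma(c)\in B'$.

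Any output $x$ built from these answers therefore satisfies
$$\|x\|_\infty\ge\lambda+\frac{N-m/2}{N-3m/4}\ge\lambda+1+\frac1{4k}>(1+\varepsilon)(\lambda+1)\ge(1+\varepsilon)\tau\,\mathrm{OPT}.$$
Since $Q=\Omega(\min(n,d)/\varepsilon)$, Theorem 3 follows. ∎

## 7. Exact oracles: proof of Theorem 4

The bound $a\ge1$ is the simplex example of [4]. Take $n=1$ and $\varepsilon=1$, and let $X_1$ be the probability simplex with an oracle that returns vertices. Then $d/2$ calls are needed.

For $b\ge1$, we hide a chain among the customers, in the spirit of the finite-sum lower bounds of [18].

**Lemma 11.** Let $k\ge2$, $d=k^4$ and $\varepsilon=1/(4kn)$. Every Dantzig–Wolfe-type algorithm making $Q\le kn/100$ exact oracle calls has success probability below $1/10$ on some $\ell_\infty$ instance.

*Proof.* Let $i_0=1$, and let $i_1,\dots,i_{k-1}$ be distinct, uniformly random other resources. Choose customers $c_1,\dots,c_k$ independently and uniformly. With the convention $e_{i_k}=0$, define the *links*
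$$v_j=e_{i_j}-e_{i_{j-1}}+\frac1{2k^2}\mathbf 1\qquad(1\le j\le k).$$
Set
$$X_c=\Big\{\mathbf 1+\sum_{j:\,c_j=c}\theta_jv_j:\ 0\le\theta_j\le1\Big\},$$
and translate $X_1$ by $e_{i_0}$. All these vectors are nonnegative.

Using every link fully gives $\mathrm{OPT}\le n+1/(2k)$. If link $j$ is unused, then the total load on the $j$ resources $i_0,\dots,i_{j-1}$ is at least $jn+1$. In that case the value is at least $n+1/k>(1+\varepsilon)\mathrm{OPT}$. So a successful algorithm must receive every link.

The oracle sets $\theta_j=1$ if $\langle y,v_j\rangle<0$, and $\theta_j=0$ otherwise. Returning link $j$ requires $y_{i_{j-1}}>\|y\|_1/(2k^2)$. Call a resource with such a price *heavy*. In each call, at most $2k^2$ resources are heavy.

Define a *slow* oracle with a counter $p$, initially $0$. When customer $c$ is called, it increments $p$ once if $p<k$ and $c=c_{p+1}$. It then answers using only the links $1,\dots,p$.

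Consider a call in the slow run with the counter at $p$ beforehand. The true answer can differ only if some $j\ge p+2$ has $c_j=c$ and $i_{j-1}$ heavy. The run so far depends only on $i_0,\dots,i_p$ and $c_1,\dots,c_{p+1}$. Given these, $c_j$ is uniform, and $i_{j-1}$ is independently uniform on at least $d-k$ resources. So the two runs differ with probability at most
$$Qk\cdot\frac1n\cdot\frac{2k^2}{d-k}<0.03 .$$

Now fix the resources $i_j$. The $k$ times at which the counter increases determine the slow run, and hence $c_1,\dots,c_k$. The counter therefore reaches $k$ with probability at most $\binom Qkn^{-k}\le(e/100)^k$. Adding the two probabilities proves the lemma. ∎

Suppose $b<1$. Choose $\alpha>0$ with $4a\alpha+b(1+\alpha)\le1$, and apply Lemma 11 with $k=\lfloor n^\alpha\rfloor$. Then $d^a\varepsilon^{-b}=O(n)$, so the assumed algorithm makes $n\,\mathrm{polylog}\,n$ calls. The lemma requires $\Omega(n^{1+\alpha})$ calls, a contradiction for large $n$. ∎
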